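\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Adv}{\mathit{Adv}}
\newcommand{\Stoch}{\mathit{Stoch}}
\newcommand{\alg}{\mathrm{Alg}}

\title{Robust Online Convex Programming \\ via an Averaged Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online convex programming, sets $V_t \subseteq [0,1]^m$ arrive one at a time, and points $v_t \in V_t$ must be picked so that $\psi(\sum_t v_t)$ is small. Molinaro (SODA 2021) gave a primal-dual algorithm for inputs that interleave i.i.d.\ and adversarial steps in an unknown pattern, with a separate approximation factor for each kind of step.

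We give a short proof of this theorem from first principles. It tracks one potential and rests on one observation: if $\psi$ has growth of order $p$, every gradient used by the algorithm is at most $2p$ times a weighted average of these gradients. The proof needs no Fenchel conjugates, no division of time into epochs and no special treatment of separable costs. It also improves the adversarial factor for non-separable costs from $O(p)^{2p}$ to the optimal $O(p)^p$, and shows that Molinaro's algorithm has stochastic factor $O(1)^p$ even without homogeneity.
\end{abstract}

\section{Introduction}

Online algorithms usually perform much better on i.i.d.\ inputs than on adversarial ones, and it is natural to ask whether this advantage survives when the two are interleaved. Molinaro~\cite{Mol21} showed that it does for a broad class of problems with convex costs. The obstacle is that the two analyses ask for different things. The stochastic one uses dual vectors that are scaled down as time passes, while the adversarial one wants dual vectors that only increase. In~\cite{Mol21} these demands are reconciled through an online learning algorithm with four simultaneous guarantees. This note shows that a single telescoping sum reconciles them.

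\subsection{Our results}\label{sec:results}

\paragraph{Online Convex Programming.}
The cost function $\psi:\R^m_+\to\R_+$ and the number of steps $n$ are given in advance. In step $t$ the algorithm sees a set $V_t\subseteq[0,1]^m$, over which it can minimize linear functions, and commits to a point $v_t\in V_t$. It pays $\psi(\sum_{t=1}^n v_t)$.

In the \textsc{Mixed} model, an oblivious adversary splits $[n]$ into sets $\Adv$ and $\Stoch$ and fixes $V_t$ for $t\in\Adv$. The remaining sets are independent samples from one distribution. The algorithm knows neither the split nor the distribution. The benchmarks are
\[
\OPT_{\Adv}=\inf_{v^*_t\in V_t}\psi\Big(\sum_{t\in\Adv}v^*_t\Big),
\qquad
\OPT_{\Stoch}=\inf_{v^*}\ \E\,\psi\Big(\sum_{t\in\Stoch}v^*(V_t)\Big),
\]
where $v^*$ ranges over the selectors, that is, the maps with $v^*(V)\in V$. All selections are taken to be measurable, and vectors are compared coordinate-wise.

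We analyze the algorithm $\alg(c)$ that picks the point of $V_t$ with the smallest inner product with
\[
\nabla\psi\bigg(\frac{p\ones+c\,(v_1+\dots+v_{t-1})}{1+t/n}\bigg).
\]
The algorithm of~\cite{Mol21} is exactly $\alg(\frac14)$; see the closed form of its iterates in Section~4 and Appendix~C of that paper.

\begin{thm}\label{thm:main}
Let $p\ge2$. Let $\psi:\R^m_+\to\R_+$ be convex, differentiable and non-decreasing, with $\psi(0)=0$. Assume that $\nabla\psi$ is non-decreasing and that $\nabla\psi(\gamma u)\le\gamma^{p-1}\nabla\psi(u)$ for all $u$ and all $\gamma\ge1$. Then, in the \textsc{Mixed} model:
\begin{enumerate}
\item The expected cost of $\alg(4)$ is at most
\[
\alpha\,\OPT_{\Stoch}+O(p)^p\,\OPT_{\Adv}+\tfrac32\,\psi(p\ones),
\]
where $\alpha=O(1)^p$ for positively homogeneous $\psi$, and $\alpha=O\big(\min\big\{\frac{n}{|\Stoch|},\,p\big\}\big)^p$ in general.
\item The expected cost of $\alg(\frac14)$ is at most
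\[
O(1)^p\,\OPT_{\Stoch}+O(p)^p\,\OPT_{\Adv}+O(1)^p\,\psi(p\ones).
\]
\end{enumerate}
All hidden constants are absolute.
\end{thm}

Item~1 gives every guarantee stated in Theorem~1 of~\cite{Mol21}, under the same hypotheses. That theorem has $p^2$ in place of $p$ in $\alpha$, and its adversarial factor is $O(p)^{2p}$ unless $\psi$ is separable.

Two values of $c$ appear because the statement in the arXiv version of~\cite{Mol21} needs a small correction. It claims the additive term $\frac32\psi(p\ones)$ for $\alg(\frac14)$. The argument there bounds $\psi(\frac18\sum_t v_t)$, and removing the $\frac18$ also multiplies the additive term by $8^p$. Appendix~\ref{app:example} shows that for $c=\frac14$ an exponential factor cannot be avoided. So either the constant $c$ or the additive term has to change. Items~1 and~2 are these two versions, and one proof gives both.

The factor $O(p)^p$ is optimal already for $\psi=\|\cdot\|_p^p$ on purely adversarial inputs~\cite{AAG95,Mol17}. For such inputs there is a short analysis of the greedy algorithm~\cite{AAG95,KMS24}. For the \textsc{Mixed} model we know of no proof other than that of~\cite{Mol21}; Kesselheim, Molinaro and Singla~\cite{KMS24} apply the theorem as a black box.

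\paragraph{Techniques.}
Let $y_t$ be the gradient used in step $t$. The adversarial steps would be easy to handle if one small vector dominated all the $y_t$. For separable $\psi$, the proof in~\cite{Mol21} takes their coordinate-wise maximum and bounds its Fenchel conjugate through a regret analysis of each coordinate. For other $\psi$ it splits time into $p$ epochs, each with its own dominating vector. We observe that $y_t$ can lose only a $p/n$ fraction of its value per step. Hence $2p$ times a weighted \emph{average} of the $y_t$ dominates all of them (Lemma~\ref{lemma:dom}). Unlike a maximum, an average can be paid for term by term, and the scaling by $1+t/n$ lowers the potential by enough to do so (Lemma~\ref{lemma:pot}). The factor $O(1)^p$ then comes from the discrete Gr\"onwall inequality. This replaces the second run of the learning algorithm, on modified Lagrangians, that~\cite{Mol21} uses for homogeneous costs.

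The other ingredients are not new. The algorithm and its comparison with the optimum through best response are from~\cite{Mol21}, building on~\cite{AD15,GM16}. Shifting the load to stabilize the gradient and then telescoping a potential is from~\cite{Mol17}; see~\cite{ALST14} for the potential view of regret bounds. Absorbing the adversarial steps into a fraction of the algorithm's own cost goes back to~\cite{AAG95}.

\section{Preliminaries}

From now on $\psi$ is as in Theorem~\ref{thm:main}; in particular $\nabla\psi\ge0$. Convexity gives the tangent inequality
\begin{equation}\label{eq:tangent}
\psi(w)-\psi(x)\le\ip{\nabla\psi(w)}{w-x}\qquad\text{for all }w,x\in\R^m_+.
\end{equation}
We need three standard facts (cf.~\cite{ABC16,Mol21}).

\begin{lemma}\label{lemma:basic}
For all $w,x\in\R^m_+$:
\begin{enumerate}
\item[a)] $\psi(\gamma x)\le\gamma^p\,\psi(x)$ for $\gamma\ge1$.
\item[b)] $\ip{\nabla\psi(w)}{x}\le\psi(x)+\ip{\nabla\psi(w)}{w}$.
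\item[c)] $\ip{\nabla\psi(w)}{x}\le\psi(x)+q\,\psi(w)$ for $q=p$. If $\psi$ is positively homogeneous, one may instead take $q$ to be its degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from $\psi(x)=\int_0^1\ip{\nabla\psi(rx)}{x}\,dr$ and the growth condition. Item (b) is \eqref{eq:tangent} together with $\psi(w)\ge0$. Since $\nabla\psi(rw)\ge r^{p-1}\nabla\psi(w)$ for $r\in(0,1]$, the same integral gives $\ip{\nabla\psi(w)}{w}\le p\,\psi(w)$. If $\psi(\gamma w)=\gamma^q\psi(w)$ for all $\gamma>0$, differentiating at $\gamma=1$ gives $\ip{\nabla\psi(w)}{w}=q\,\psi(w)$. In both cases (c) follows from (b).
\end{proof}

\section{Online Convex Programming}

This section proves Theorem~\ref{thm:main}. Fix $c\in\{\frac14,4\}$, and write $u_t=v_1+\dots+v_t$ for the load after $t$ steps.

\begin{algorithm}[H]
\caption{$\alg(c)$}
\begin{algorithmic}[1]
\For{$t=1,\dots,n$}
\State (Dual) Set $y_t=\nabla\psi(w_t)$, where $w_t=\dfrac{p\ones+c\,u_{t-1}}{1+t/n}$
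\State (Primal) Pick $v_t\in V_t$ minimizing $\ip{y_t}{v_t}$
\EndFor
\end{algorithmic}
\end{algorithm}

For $t=0,\dots,n$ define the potential
\[
\Phi_t:=\psi(z_t),\qquad\text{where }z_t:=\frac{p\ones+c\,u_t}{1+t/n}.
\]
It starts at $\Phi_0=\psi(p\ones)$ and ends at $\Phi_n\ge\psi(\frac c2u_n)$. Step $t$ first shrinks $z_{t-1}$ to $w_t$, and then adds load to reach $z_t$. Since $z_{t-1}=(1+\frac1{n+t-1})\,w_t$ and $w_t\ge\frac p2\ones\ge\frac p2v_t$, these two moves satisfy
\begin{gather}
\big(1+\tfrac1{2n}\big)\,w_t\;\le\;z_{t-1}\;\le\;\big(1+\tfrac1n\big)\,w_t,\label{eq:shrink}\\
w_t\;\le\;z_t\;\le\;w_t+c\,v_t\;\le\;\big(1+\tfrac{2c}p\big)\,w_t.\label{eq:add}
\end{gather}

\subsection{The averaged gradient}

For $T\in[n]$ let
\[
Y_T:=\frac1{2p}\,y_T+\frac3{4n}\sum_{t\le T}y_t.
\]
The weights add up to at most $1$, because $p\ge2$. The next two lemmas hold for every input sequence. The first says that $2pY_T$ dominates all gradients up to time $T$.

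\begin{lemma}[Domination]\label{lemma:dom}
For all $s\le T$ we have $y_s\le2p\,Y_T$.
\end{lemma}

\begin{proof}
For $t<n$, inequalities \eqref{eq:add} and \eqref{eq:shrink} give $w_t\le z_t\le(1+\frac1n)w_{t+1}$. By the monotonicity and growth of $\nabla\psi$ we get $y_t\le e^{p/n}y_{t+1}$, and so $y_t-y_{t+1}\le(1-e^{-p/n})\,y_t\le\frac pn\,y_t$. Summing over $s\le t<T$,
\[
y_s\;\le\;y_T+\frac pn\sum_{t\le T}y_t\;\le\;2p\,Y_T.\qedhere
\]
\end{proof}

The second lemma bounds the potential by the linearized cost $\sum_t\ip{y_t}{v_t}$, and lets us cancel an amount $\ip{Y_T}{x}$ at the price $\psi(x)$. Let $K:=\frac32\,c\,e^{2c}$, a constant larger than $\frac12$.

\begin{lemma}[Potential]\label{lemma:pot}
For all $T\in[n]$ and $x\in\R^m_+$,
\[
\Phi_T\;\le\;\tfrac32\,\psi(p\ones)+\psi(x)+K\sum_{t\le T}\ip{y_t}{v_t}-\ip{Y_T}{x}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:add} and the monotonicity and growth of $\nabla\psi$, we have $\nabla\psi(z_t)\le e^{2c}y_t$. Apply \eqref{eq:tangent} to the two moves of step $t$, using \eqref{eq:shrink} for the first and \eqref{eq:add} for the second:
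\begin{align*}
\psi(w_t)-\Phi_{t-1}&\;\le\;\ip{y_t}{w_t-z_{t-1}}\;\le\;-\tfrac1{2n}\ip{y_t}{w_t},\\
\Phi_t-\psi(w_t)&\;\le\;\ip{\nabla\psi(z_t)}{z_t-w_t}\;\le\;c\,e^{2c}\ip{y_t}{v_t}.
\end{align*}
Summing over $t\le T$ and multiplying by $\frac32$ gives
\[
\tfrac32\,\Phi_T+\frac3{4n}\sum_{t\le T}\ip{y_t}{w_t}\;\le\;\tfrac32\,\psi(p\ones)+K\sum_{t\le T}\ip{y_t}{v_t}.
\]
Next, bound the first term of $\ip{Y_T}{x}$ by Lemma~\ref{lemma:basic}(c) with $q=p$, and the other terms by Lemma~\ref{lemma:basic}(b). Since $\psi(w_T)\le\Phi_T$,
\[
\ip{Y_T}{x}\;\le\;\psi(x)+\tfrac12\,\Phi_T+\frac3{4n}\sum_{t\le T}\ip{y_t}{w_t}.
\]
The lemma is the sum of the last two inequalities.
\end{proof}

\subsection{Relating the potential to $\OPT$}

Fix points $v^*_t\in V_t$ for $t\in\Adv$. Fix also a selector $v^*$, and put $v^*_t=v^*(V_t)$ for $t\in\Stoch$. Let $k=|\Stoch|$, and define the deterministic vectors
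\[
A:=\sum_{t\in\Adv}v^*_t,\qquad S:=\E\sum_{t\in\Stoch}v^*_t.
\]
If $k=0$, then $S=0$, we read $n/k$ as $\infty$, and the terms that sum over $\Stoch$ below are absent.

\begin{lemma}\label{lemma:opt}
Let $\rho=\min\{\frac nk,p\}$, and let $q$ be as in Lemma~\ref{lemma:basic}(c). Then
\begin{align}
\E\,\Phi_n&\;\le\;\psi(4K\rho S)+\psi(4KpA)+\tfrac32\,\psi(p\ones),\label{eq:first}\\
2^{-q}\,\E\,\Phi_n&\;\le\;\psi(2KS)+\psi(2KpA)+\tfrac32\,\psi(p\ones).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The primal step ensures $\ip{y_t}{v_t}\le\ip{y_t}{v^*_t}$. For adversarial $t\le T$ we bound $y_t$ by Lemma~\ref{lemma:dom}. For stochastic $t$, the vector $v^*_t$ has mean $S/k$ and is independent of $y_t$, which is determined by $V_1,\dots,V_{t-1}$. Therefore
\begin{equation}\label{eq:compare}
\E\sum_{t\le T}\ip{y_t}{v_t}\;\le\;\E\ip{Y_T}{2pA}+\frac1k\sum_{t\in\Stoch,\;t\le T}\E\ip{y_t}{S}.
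\end{equation}

\emph{Proof of \eqref{eq:first}.} The vector $\frac1k\sum_{t\in\Stoch}y_t$ is at most $\frac{4n}{3k}Y_n$ by the definition of $Y_n$, and at most $2pY_n$ by Lemma~\ref{lemma:dom}. So for $T=n$ the right-hand side of \eqref{eq:compare} is at most $\E\ip{Y_n}{2pA+2\rho S}$. Lemma~\ref{lemma:pot} with $x=K(2pA+2\rho S)$ now gives $\E\,\Phi_n\le\frac32\psi(p\ones)+\psi(x)$. By convexity, $\psi(x)\le\frac12\psi(4KpA)+\frac12\psi(4K\rho S)$.

\smallskip
\emph{Proof of \eqref{eq:second}.} Let $B$ be the right-hand side of \eqref{eq:second}. Since $w_t\le z_{t-1}$, Lemma~\ref{lemma:basic}(c) gives $K\ip{y_t}{S}\le\frac12\psi(2KS)+\frac q2\Phi_{t-1}$. Combining this with \eqref{eq:compare} and with Lemma~\ref{lemma:pot} for $x=2KpA$, we get
\[
\E\,\Phi_T\;\le\;R_T:=B+\frac q{2k}\sum_{t\in\Stoch,\;t\le T}\E\,\Phi_{t-1}
\]
for all $T\in[n]$; also $\Phi_0\le R_0=B$. Hence $R_T\le(1+\frac q{2k})R_{T-1}$ at each of the $k$ stochastic times, and $R_T=R_{T-1}$ at all other times. It follows that $\E\,\Phi_n\le R_n\le e^{q/2}B\le2^qB$.
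\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lemma:basic}(a), the multipliers of $S$ and $A$ in Lemma~\ref{lemma:opt} come out of $\psi$ as $p$th powers. By Jensen's inequality, $\psi(S)\le\E\,\psi(\sum_{t\in\Stoch}v^*_t)$. Taking the infimum over the points $v^*_t$ and the selector, we may thus replace $\psi(A)$ by $\OPT_{\Adv}$ and $\psi(S)$ by $\OPT_{\Stoch}$. It remains to compare the cost $\psi(u_n)$ with $\Phi_n\ge\psi(\frac c2u_n)$.

For $c=4$ we have $\psi(u_n)\le\Phi_n$, so \eqref{eq:first} gives Item~1 for general $\psi$. If $\psi$ is homogeneous of degree $q$, then $\psi(u_n)=2^{-q}\psi(2u_n)\le2^{-q}\Phi_n$, so \eqref{eq:second} gives Item~1 with $\alpha=(2K)^p$.

For $c=\frac14$, Lemma~\ref{lemma:basic}(a) gives $\psi(u_n)\le8^p\,\Phi_n$, so \eqref{eq:second} with $q=p$ gives Item~2. \qed

\appendix

\section{The additive term for $c=\frac14$}\label{app:example}

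The following example shows that the coefficient of $\psi(p\ones)$ in Item~2 of Theorem~\ref{thm:main} has to be exponential in $p$. It is not used in the proof of the theorem.

Let $p\ge2$ be an integer, $\varepsilon=p^{-3}$ and $n=4p$. Let all steps be adversarial, with
\[
\psi(x_1,x_2)=2^{1-p}\varepsilon\,x_1^p+x_2^p,\qquad V_t=\{(1,0),\,(0,\varepsilon)\}.
\]
This $\psi$ satisfies the hypotheses of Theorem~\ref{thm:main}, and it is separable and homogeneous.

Suppose that $\alg(\frac14)$ has picked $(1,0)$ in every step before $t$. Then $w_t$ is proportional to $(4p+t-1,\,4p)$, so
\[
\frac{\ip{y_t}{(1,0)}}{\ip{y_t}{(0,\varepsilon)}}=\Big(\frac{4p+t-1}{8p}\Big)^{p-1}<1,
\]
and it picks $(1,0)$ again. Its cost is therefore $\psi(4p,0)=2^{p+1}p^{p-3}$.

On the other hand, $\OPT_{\Adv}\le\psi(0,4p\varepsilon)=4^p\,p^{-2p}$ and $\psi(p\ones)\le2p^p$. Even with a factor $O(p)^{2p}$, the term with $\OPT_{\Adv}$ contributes only $O(1)^p$. So the coefficient of $\psi(p\ones)$ must be at least $(1-o(1))\,2^p/p^3$ as $p\to\infty$.

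\end{document}
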